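\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On Binary Embedding without Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary embedding turns vectors into bit strings whose Hamming distances report the angles between the vectors. The standard constructions are random, and the fast ones, such as circulant embedding, take $O(d\log d)$ time in dimension $d$. We show that at any fixed accuracy, neither the randomness nor the logarithm is needed. For every $\eps>0$ we give a deterministic map from the unit sphere of $\R^d$ to strings of $O(d/\eps^3)$ bits. It is computed with $O_\eps(d)$ operations, and it preserves the angle of \emph{every} pair of points up to $\eps$. Both the length and the time have optimal order in $d$.

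More generally, we give a deterministic linear-time map into $O(d)$ dimensions whose coordinates, on every tuple of inputs of bounded size, have nearly the joint distribution produced by a Gaussian matrix. This yields an explicit embedding of the Euclidean ball into $\ell_1^{O(d)}$ with arbitrarily small additive error. The maps are nonlinear. Their main component is a cascade that peels off the large coordinates of a vector, compresses them, and uses the room saved to spread them out.
\end{abstract}

\noindent\textbf{Keywords:} Binary Embedding, Derandomization, Expander Graphs

\section{Introduction}

Similarity search on high-dimensional data often works with binary codes in place of the original vectors, since bits are cheap to store and to compare. For unit vectors $x,y\in\R^d$, one asks of a code $\Phi$ with $k$ bits that
\begin{equation}\label{eq:goal}
\Big|\,d_H(\Phi(x),\Phi(y))-\frac{\angle(x,y)}{\pi}\,\Big|\le\eps,
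\end{equation}
where $d_H$ is the fraction of positions in which two strings differ. The classical solution is $\Phi(x)=\sign(Ax)$ with a Gaussian matrix $A$ \cite{Cha02}. With $k=O(d/\eps^2)$ rows it satisfies \eqref{eq:goal} on the whole sphere with high probability, but it takes quadratic time and space.

Yu, Bhaskara, Kumar, Gong and Chang \cite{YBKGC15} address this cost for long codes, with $k$ comparable to $d$. They replace $A$ by a circulant matrix with random column signs, which brings the time to $O(d\log d)$. Their analysis applies to pairs of well-spread vectors that are fixed before the matrix is drawn, and to $k$ below $\sqrt d$. Their work leads to two basic questions. How cheaply can a long code be computed? And how should its parameters be chosen so that it is sure to work?

The best possible answer would be a single explicit map with $O(d)$ bits, computable in $O(d)$ time and correct on all pairs. It would have no failure probability, and it would remain correct on inputs chosen with full knowledge of the code. For error correction, such an answer is given by Spielman's codes \cite{Spi96}. For angles, to our knowledge, no deterministic construction with $O(d)$ bits has appeared at any polynomial running time. The natural route is to construct a matrix with $O(d)$ rows that spreads every vector evenly over its coordinates. This is the long-standing problem of explicit Euclidean sections of $\ell_1$.

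\subsection{Our results}

We construct such a map. A binary embedding is nonlinear in any case, so the spreading step need not be linear either, and this freedom is enough.

Theorem~\ref{thm:main} gives a deterministic embedding with $O(d/\eps^3)$ bits and running time $O_\eps(d)$ that satisfies \eqref{eq:goal} for all unit vectors. Theorem~\ref{thm:gauss} shows that a variant of the construction, without the final signs, imitates a Gaussian matrix on all inputs at once. It therefore also derandomizes embeddings of the ball into $\ell_1$ and random Fourier features, up to additive error. Short codes for $N$ points follow by sampling bits (Corollary~\ref{cor:short}). Table~\ref{tab} compares the results with earlier ones.

Section~\ref{sec:construction} describes the embedding and Section~\ref{sec:analysis} analyzes it. The result is asymptotic: the constant in the running time is very large, and the length exceeds that of a Gaussian code by a factor $O(1/\eps)$. Section~\ref{sec:discussion} discusses these limitations.

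\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l|l|l}
\hline
Method & Valid on & Bits & Time & Randomness\\ \hline
Gaussian \cite{Cha02,BL15} & whole sphere & $O(d)$ & $O(d^2)$ & $O(d^2)$ variables\\
Circulant \cite{YBKGC15} & $N$ well-spread points & $O(\log^2N)$ & $O(d\log d)$ & $O(d)$ variables\\
Bounded independence \cite{DKN10} & whole sphere & $d^{O(1)}$ & $d^{O(1)}$ & none\\ \hline
Theorem~\ref{thm:main} & whole sphere & $O(d)$ & $O(d)$ & none\\
Corollary~\ref{cor:short} & any $N$ points & $O(\log N)$ & $O(d+\log N)$ & $O(\log dN)$ bits\\ \hline
\end{tabular}
\caption{Binary embeddings at a fixed accuracy $\eps$.}\label{tab}
\end{table}

\section{Background and related work}

Uniform guarantees for Gaussian hyperplanes were developed in \cite{PV14,BL15}. Faster embeddings based on circulant, Toeplitz and Hadamard matrices are analyzed in \cite{YCP15,Oym16,DS16,KN26}. With random thresholds, Dirksen, Mendelson and Stollenwerk \cite{DMS22} match the Gaussian bit complexity on general sets up to logarithms, in near-linear time. Cherapanamjeri and Nelson \cite{CN22} show that randomized Hadamard transforms approximate Gaussian averages uniformly. All of these constructions are random.

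\paragraph{Explicit embeddings.}
Bounded independence suffices for hyperplane rounding \cite{DKN10}, so enumerating a small sample space gives a deterministic code of polynomial length. Constructions closer to linear length come from the study of linear maps $\ell_2^d\to\ell_1^k$. Indyk \cite{Ind07} obtains distortion $1+o(1)$ with $k=d\,2^{(\log\log d)^{O(1)}}$. Guruswami, Lee and Razborov \cite{GLR10} obtain $k=O(d)$ with distortion $(\log d)^{O(\log\log\log d)}$. Linear length and constant distortion can be had together with $d^{\gamma}$ random bits, for any $\gamma>0$ \cite{GLW08,IS10}.

\paragraph{Sources of the ideas.}
A cascade of expanders of shrinking size underlies Spielman's codes \cite{Spi96}. Our splitting step is a discrete form of the logarithmic spiral, a classical near-isometry \cite{Joh61}. Taking a maximum in each hash bucket was used for nonnegative sparse vectors by Silwal, Woodruff and Zhang \cite{SWZ25}, and we analyze it with the edge ordering of Berinde et al.\ \cite{BGIKS08}. Spreading by fourth moments goes back to Rudin \cite{Rud60}. Our second stage follows the redistribution scheme of Alon, Edmonds and Luby \cite{AEL95}; related uses of graphs in Euclidean space appear in \cite{Ind07,GLW08}. What we add is the nonlinear flattening map of Proposition~\ref{prop:flat}, and a second-order analysis of the angle that keeps the length at $O(d/\eps^3)$.

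\paragraph{Tools.}
We write $\norm{\cdot}$ for the Euclidean norm and set $\sign(0)=1$. The construction uses four known facts.

\begin{fact}[Gabber and Galil; see {\cite[Section 8]{HLW06}}]\label{f:exp}
Let $\lambda=2^{-t}$ with $t\ge1$ an integer, let $\Delta=\lambda^{-18}$, and let $|V|$ be a power of $4$. There are permutations $g_1,\dots,g_\Delta$ of $V$, each evaluated in $O(t)$ operations, such that the operator $(Af)(v)=\Delta^{-1}\sum_a f(g_av)$ satisfies $\norm{Af}\le\lambda\norm f$ whenever $\sum_vf(v)=0$.
\end{fact}

These are the words of length $6t$ in the eight Gabber--Galil maps, since $(5\sqrt2/8)^6<1/2$. When convenient, we index them by the field $\F_\Delta$.

\begin{fact}[\cite{GUV09}]\label{f:guv}
Fix $a>0$. For $2\le Z\le B$ and $0<\xi<1$, one can construct in time $\mathrm{poly}(B/\xi)$ a bipartite multigraph with $B$ left vertices, left degree $D_0=O(\xi^{-1}\log^2B)^{1+1/a}$ and at most $D_0^2Z^{1+a}$ right vertices, in which every left set $S$ with $|S|\le Z$ has at least $(1-\xi)D_0|S|$ neighbors.
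\end{fact}

\begin{fact}[\cite{Gor85}, with Gaussian concentration]\label{f:gordon}
Let $f$ be a seminorm on $\R^M$ with $f\le\norm\cdot$, and let $\Gamma\in\R^{M\times R}$ and $g\in\R^M$ be standard Gaussian. With probability at least $1-2e^{-s^2/2}$, all unit vectors $z$ satisfy $|f(\Gamma z)-\E f(g)|\le\sqrt R+s$.
\end{fact}

\begin{fact}[see \cite{BL15}]\label{f:vc}
There is an absolute constant $C_0$ such that, for $k_0\ge C_0q/\eps^2$, some $W\in\R^{k_0\times q}$ satisfies $|d_H(\sign Wa,\sign Wb)-\angle(a,b)/\pi|\le\eps$ for all nonzero $a,b\in\R^q$.
\end{fact}

The last fact is uniform convergence for symmetric differences of two halfspaces, a class of VC dimension $O(q)$.

\section{Deterministic Binary Embedding}\label{sec:construction}

We measure how concentrated a vector $z\in\R^n$ is by
\[
\kappa(z)=\sqrt n\,\norm z_4^2 .
\]
For unit vectors this ranges from $1$, when all entries have equal magnitude, to $\sqrt n$. Note that $\sqrt\kappa$ is a norm and that $\kappa(z)\le\sqrt n\norm z_\infty\norm z$. The $h$-fold \emph{repetition} $z\mapsto(z,\dots,z)/\sqrt h$ preserves inner products and $\kappa$.

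\subsection{The Framework}

Pad the input with zeros to length $n$, a power of $4$ with $d\le n<4d$, and put $m=4n$. The embedding is
\begin{equation}\label{eq:def}
\Phi(x)=\big(\sign(W\,T_c\,F(x))\big)_{c\in V}.
\end{equation}
The nonlinear map $F$ \emph{flattens} the input into a vector of $\R^m$ with bounded $\kappa$. The linear maps $T_c$ \emph{balance} this vector over blocks of constant size, so that most blocks see nearly the right geometry. The matrix $W$, from Fact~\ref{f:vc}, then encodes each block.

The map $F$ is built from four operations.

\paragraph{Splitting.}
Given $s>0$ and an integer $L\ge1$, let $\ell(a)$ be the number of thresholds among $s,2s,\dots,2^{L-1}s$ that $|a|$ exceeds. We split $x$ into a low part $u$ and a high part $v$:
\[
u_i=x_i\cos\frac{\pi\ell(x_i)}{2L},\qquad v_i=x_i\sin\frac{\pi\ell(x_i)}{2L}.
\]
Then $\norm u_\infty\le2^Ls$, and $v_i=0$ unless $|x_i|>s$. A sharp threshold would send nearby vectors far apart, so we let the mass move across gradually.

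\paragraph{Pooling.}
The high part is sparse, and we compress it with the following graphs. They are weaker than those of \cite{CRVW02}. Since we need uniformity in $\xi$, a short derivation is given in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
There is an absolute constant $c_0\ge2$ with the following property. Let $0<\xi\le1/2$ and $\alpha=\xi^{c_0}$, and let $n\ge1/\alpha$ be a power of $4$. In $O(n/\alpha)$ operations one can list a bipartite multigraph with $n$ left vertices, $n/4$ right vertices and left degree $D\le1/\alpha$, in which every left set $S$ with $|S|\le\alpha n$ has at least $(1-\xi)D|S|$ neighbors.
\end{lemma}

For $v\in\R^n$ and a right vertex $w$, put $P(v)_w=v_i/\sqrt D$, where $i$ is the neighbor of $w$ with the largest $|v_i|$. Ties go to the smallest index, and isolated vertices get $0$.

\paragraph{Spreading.}
Take the permutations of Fact~\ref{f:exp} on the index set of $u\in\R^n$. Each polynomial $p$ of degree at most $3$ over $\F_\Delta$ defines signs $\sigma_a=(-1)^{\text{first bit of }p(a)}$. As $\sigma$ runs over these $\Delta^4$ choices, the signs are uniform and $4$-wise independent. Define $U(u)\in\R^{n\Delta^4}$ by
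\[
U(u)_{i,\sigma}=\Delta^{-5/2}\sum_{a}\sigma_a\,u_{g_ai}.
\]

\paragraph{Merging.}
For vectors of equal length, put $a\bowtie b=(a+b,\,a-b)/\sqrt2$.

\paragraph{The cascade.}
Fix $0<\eta<1$. For $j\ge0$ set
\begin{gather*}
n_j=n/4^j,\qquad L_j=\lceil8\eta^{-1/2}(j+1)^{2/3}\rceil,\qquad \xi_j=L_j^{-4},\qquad \alpha_j=\xi_j^{c_0},\\
s_j=\sqrt{2/(\alpha_jn_j)},\qquad \tau_j=2^{L_j}\sqrt{2/\alpha_j}.
\end{gather*}
Let $\lambda_j$ be the largest power of $1/2$ with $\lambda_j\tau_j\le(j+1)^{-2}$, and let $\Delta_j=\lambda_j^{-18}$. Then $\log\Delta_j=O(L_j)=o(j)$. So there is $J\ge1$, depending only on $\eta$, such that
\begin{equation}\label{eq:room}
\Delta_j^4\le2^j\qquad\text{for all }j\ge J.
\end{equation}
This inequality drives the construction: pooling frees room faster than spreading uses it. For $\norm x\le1$ we compute $F(x)$ as follows.

\begin{enumerate}
\item Put $x_0=x$. For $j=0,1,\dots$, split $x_j\in\R^{n_j}$ into $u_j,v_j$ with parameters $s_j,L_j$. If $\alpha_jn_j\ge1$, pool with parameter $\xi_j$ to get $x_{j+1}=P(v_j)$. Otherwise stop, and call this level $j^*$. It does not depend on $x$.
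\item For $J\le j\le j^*$, spread $u_j$ with parameter $\lambda_j$. By \eqref{eq:room}, the length of the result is a power of $2$ that is at most $n/2^j$. Repeat the result to get $f_j\in\R^{n/2^j}$.
\item Put $w_{j^*+1}=0$ and $w_j=w_{j+1}\bowtie f_j\in\R^{n/2^{j-1}}$ for $j=j^*,\dots,J$.
\item Output $F(x)=(u_0,\dots,u_{J-1},w_J)$, padded with zeros to length $m=4n$.
\end{enumerate}
If $j^*<J$, we skip steps 2 and 3 and output $(u_0,\dots,u_{j^*})$, padded in the same way.

\paragraph{Balancing.}
The second stage uses a family of matrices of constant size, whose existence is proved in Appendix~\ref{app:frame}.

\begin{lemma}\label{lem:frame}
For integers $K\ge2^{12}$ and $R\ge1$ there are $Q_1,\dots,Q_R\in\R^{K\times R}$ such that, for all $y\in\R^R$,
\[
\frac1R\sum_p\norm{Q_py}^2=\norm y^2,\qquad
\frac1R\sum_p(\norm{Q_py}-\norm y)^2\le\frac{2^{14}}K\norm y^2 .
\]
\end{lemma}

Let $\lambda\le1/2$ be a power of $1/2$, put $R=\lambda^{-18}$, and suppose $m\ge R$. Cut $z\in\R^m$ into chunks $z^v\in\R^R$, indexed by a set $V$ of size $m/R$. With the permutations $g_1,\dots,g_R$ of Fact~\ref{f:exp} on $V$, define
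\[
T_cz=\sqrt{|V|/R}\;\big(Q_p\,z^{g_pc}\big)_{p=1}^R\in\R^{KR},\qquad c\in V.
\]
The total dimension grows by the factor $K$ only, however large $R$ is.

\subsection{Choosing the Parameters}\label{sec:param}

Let $1/\eps\ge4$ be an integer. We take
\[
\eta=\frac{\eps^2}{12},\qquad K=\frac{2^{12}}\eps,\qquad
\tau=\tau(\eta)=\Big(\sum_{j<J}4^{j+1}\tau_j^2+18^2\,2^{J+1}\Big)^{1/2}.
\]
Let $\lambda$ be the largest power of $1/2$ with $12\tau\lambda\le\eps^3$. Let $W$ be given by Fact~\ref{f:vc}, with $q=KR$ and with $k_0$ the least admissible power of $4$. If $m<R$, then $d$ is bounded in terms of $\eps$, and we instead use Fact~\ref{f:vc} in the same way directly in dimension $d$.

The sizes of $W$ and the $Q_p$ are bounded in terms of $\eps$. Their required properties are first-order statements over the reals. The constants in these statements are algebraic, since the only non-rational ones are cosines of rational multiples of $\pi$. Tarski's decision procedure therefore finds such matrices in time depending only on $\eps$.

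\subsection{Computational Complexity}

As is usual for the FFT, we count arithmetic operations on real numbers. We also count comparisons, index operations, and the few square roots and cosines that set the constants above.

\begin{proposition}\label{prop:time}
The code \eqref{eq:def} has $k=O(d/\eps^3)$ bits, with an absolute implied constant, and $k$ is a power of $4$. It is computed in $O_\eps(d)$ operations, including the construction of all graphs.
\end{proposition}

\begin{proof}
The case $m<R$ is immediate. Otherwise $k=(m/R)k_0\le4C_0mK/\eps^2=O(d/\eps^3)$. Level $j$ of the cascade costs
\[
n_j\,\mathrm{poly}(\Delta_j/\alpha_j)+O(n/2^j)=n\,4^{-j}2^{O(L_j)}+O(n/2^j).
\]
Since $L_j=o(j)$, these costs sum to $O_\eps(n)$. Each of the $m/R$ blocks then costs $O_\eps(1)$.
\end{proof}

\section{A Theoretical Analysis}\label{sec:analysis}

Our main result is that the construction preserves all angles.

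\begin{theorem}\label{thm:main}
For every $0<\eps\le1/4$ and $d\ge2$ there is a map $\Phi:S^{d-1}\to\{-1,1\}^k$ with $k\le Cd/\eps^3$, where $C$ is an absolute constant, such that
\[
\Big|\,d_H(\Phi(x),\Phi(y))-\frac{\angle(x,y)}\pi\,\Big|\le\eps\qquad\text{for all }x,y\in S^{d-1}.
\]
A deterministic algorithm computes $\Phi(x)$ from $\eps$ and $x$ in $O_\eps(d)$ operations.
\end{theorem}

\paragraph{Remark.}
Linear length is necessary for any map with this guarantee. The points that share a code lie in a cap of angular radius $\pi/4$, which has measure at most $e^{-d/4}$. Hence $k\ge d/3$, and writing the output already takes $\Omega(d)$ time.

\medskip
The second result concerns real-valued outputs. For $x_1,\dots,x_r\in\R^d$ and a standard Gaussian $g$, the vector $(\ip{g,x_i})_{i\le r}$ has law $\mathcal N(0,\Sigma)$, where $\Sigma$ is the Gram matrix of the $x_i$. We reproduce this law in the quadratic Wasserstein distance $\mathcal W_2$.

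\begin{theorem}\label{thm:gauss}
For every $r\ge1$ and $0<\eps<1$ there is a map $G$ from the unit ball of $\R^d$ to $\R^k$, with $k=O_{r,\eps}(d)$, computed deterministically in $O_{r,\eps}(d)$ operations, with the following property. For all $x_1,\dots,x_r$ in the ball, with Gram matrix $\Sigma$,
\[
\mathcal W_2\Big(\frac1k\sum_{l=1}^k\delta_{(G(x_1)_l,\dots,G(x_r)_l)},\ \mathcal N(0,\Sigma)\Big)\le\eps .
\]
\end{theorem}

For example, take $r=2$ and the $\sqrt2$-Lipschitz functions $|a-b|$ and $\cos(a-b)$. For all $x,y$ in the ball we get, up to an error of $\sqrt2\eps$,
\[
\frac1k\norm{G(x)-G(y)}_1\approx\sqrt{\tfrac2\pi}\,\norm{x-y},\qquad
\frac1k\sum_l\cos(G(x)_l-G(y)_l)\approx e^{-\norm{x-y}^2/2}.
\]

Theorem~\ref{thm:main} also has a Johnson--Lindenstrauss type consequence, with no assumption on the points.

\begin{corollary}\label{cor:short}
For $N\ge2$ and $0<\delta<1/2$ there is a random code with $k'=O(\eps^{-2}\log(N/\delta))$ bits that satisfies \eqref{eq:goal} on any given $N$ unit vectors with probability at least $1-\delta$. It uses $O(\log d+k')$ random bits and $O_\eps(d)+O(k')$ operations.
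\end{corollary}

\begin{proof}
Take $\Phi$ with error $\eps/2$. Keep the bits visited by a $k'$-step random walk, started uniformly, on the Gabber--Galil graph on its $k$ positions. By the expander Chernoff bound \cite{Gil98}, the fraction of steps in a fixed set differs from the density of that set by more than $\eps/2$ with probability $O(e^{-c\eps^2k'})$. Apply this to the set where $\Phi(x)$ and $\Phi(y)$ differ, and sum over the pairs. The walk uses $\log_2k+3k'$ random bits.
\end{proof}

We now prove the two theorems, beginning with the flattening map on which both rest.

\subsection{The flattening map}

\begin{proposition}\label{prop:flat}
For all $x,x'$ in the unit ball,
\[
\norm{F(x)}\le\norm x,\qquad\kappa(F(x))\le\tau(\eta),\qquad|\ip{F(x),F(x')}-\ip{x,x'}|\le\eta .
\]
\end{proposition}

The proof combines the following estimates for the four operations. They are proved in Appendix~\ref{app:ops}.

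\begin{lemma}\label{lem:split}
If $x,x'$ split into $u,v$ and $u',v'$, then $\norm u^2+\norm v^2=\norm x^2$ and
\[
|\ip{u,u'}+\ip{v,v'}-\ip{x,x'}|\le3L^{-2}(\norm x^2+\norm{x'}^2).
\]
\end{lemma}

\begin{lemma}\label{lem:pool}
Pooling satisfies $\norm{P(v)}\le\norm v$. If the union of the supports of $v$ and $v'$ has at most $\alpha n$ elements, then
\[
|\ip{P(v),P(v')}-\ip{v,v'}|\le5\sqrt\xi\,(\norm v^2+\norm{v'}^2).
\]
\end{lemma}

The maximum is essential here. If each right vertex took a sum, a vector supported on the neighbors of one right vertex would have its norm inflated by a constant factor.

\begin{lemma}\label{lem:spread}
The maps $U$ and $(a,b)\mapsto a\bowtie b$ are linear isometries, and
\[
\kappa(U(u))\le2\big(\norm u^2+\lambda\kappa(u)\big),\qquad\kappa(a\bowtie b)\le\kappa(a)+3\kappa(b).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Splitting preserves norms and pooling does not increase them. So $\norm{x_j}\le1$ for all $j$, and $\sum_j\norm{u_j}^2\le\norm x^2$. It follows that $v_j$ has at most $s_j^{-2}=\alpha_jn_j/2$ nonzero entries. In particular $v_{j^*}=0$, and we set $x_{j^*+1}=0$.

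Mark the vectors computed from $x'$ by primes. Lemmas~\ref{lem:split} and~\ref{lem:pool} give, at every level,
\[
|\ip{u_j,u_j'}+\ip{x_{j+1},x_{j+1}'}-\ip{x_j,x_j'}|\le6L_j^{-2}+10\sqrt{\xi_j}=16L_j^{-2}.
\]
Steps 2 to 4 apply a linear isometry to $(u_0,\dots,u_{j^*})$. Hence $\norm{F(x)}\le\norm x$, and summing over the levels gives
\[
|\ip{F(x),F(x')}-\ip{x,x'}|\le\frac\eta4\sum_{j\ge0}(j+1)^{-4/3}\le\eta .
\]

It remains to bound $\kappa$. We have $\kappa(u_j)\le\sqrt{n_j}\,2^{L_j}s_j=\tau_j$. By Lemma~\ref{lem:spread} and the choice of $\lambda_j$,
\[
\kappa(w_J)\le3\sum_{j\ge J}\kappa(f_j)\le6\sum_{j\ge J}\big(\norm{u_j}^2+(j+1)^{-2}\big)\le18 .
\]
The number of levels does not appear, because each level contributes in proportion to its share of the mass, up to a summable error. Finally,
\[
\kappa(F(x))^2=4n\Big(\sum_{j<J}\frac{\kappa(u_j)^2}{n_j}+\frac{2^{J-1}\kappa(w_J)^2}n\Big)\le\tau^2,
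\]
where missing terms are read as zero if $j^*<J$.
\end{proof}

\subsection{The angle estimate}

Let $\E_c$ denote the average over the blocks $c\in V$. We first show that a flat vector has nearly its own length in most blocks.

\begin{lemma}\label{lem:balance}
For all $z\in\R^m$, we have $\E_c\norm{T_cz}^2=\norm z^2$ and
\[
\E_c(\norm{T_cz}-\norm z)^2\le2^{15}\norm z^2/K+2\lambda\kappa(z).
\]
\end{lemma}

\begin{proof}
The identity follows from Lemma~\ref{lem:frame}, since each $g_p$ is a permutation. Put $\omega(v)=|V|\,\norm{z^v}^2$ and $N_c=\sqrt{(A\omega)(c)}$. The triangle inequality in $\R^R$ gives
\[
(\norm{T_cz}-N_c)^2\le\frac{|V|}R\sum_p\big(\norm{Q_pz^{g_pc}}-\norm{z^{g_pc}}\big)^2.
\]
By Lemma~\ref{lem:frame}, the right side has average at most $2^{14}\norm z^2/K$. Next, $\omega$ has mean $\norm z^2$, and its mean square is $|V|\sum_v\norm{z^v}^4\le|V|R\norm z_4^4=\kappa(z)^2$. So Fact~\ref{f:exp} gives
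\[
\E_c(N_c-\norm z)^2\le\E_c\big|N_c^2-\norm z^2\big|\le\lambda\kappa(z).
\]
Combine the two bounds using $(a+b)^2\le2a^2+2b^2$.
\end{proof}

A typical block thus distorts lengths by $O(K^{-1/2})$. The \emph{average} angle is more accurate than this, because the first-order errors cancel exactly. The next lemma, proved in Appendix~\ref{app:angle}, makes this precise.

\begin{lemma}\label{lem:angle}
Let $(T_c)$ be a finite family of linear maps on a Euclidean plane. Suppose that every unit vector $e$ of the plane satisfies $\E_c\norm{T_ce}^2=1$ and $\E_c(\norm{T_ce}-1)^2\le\beta$. Let $z,z'$ be nonzero vectors of the plane, and let $\theta_c\in[0,\pi]$ equal $\angle(T_cz,T_cz')$ whenever both images are nonzero. Then $|\E_c\theta_c-\angle(z,z')|\le C_1\beta$, with $C_1$ absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:time}, it suffices to show that the parameters of Section~\ref{sec:param} give error $O(\eps)$ with an absolute constant, and then to rescale $\eps$. We may assume $m\ge R$. Write $\theta=\angle(x,y)$, $z=F(x)$ and $z'=F(y)$.

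Suppose first that $\eps\le\theta\le\pi-\eps$. By Proposition~\ref{prop:flat}, we have $1-\eta\le\norm z\norm{z'}\le1$, and therefore $|\cos\angle(z,z')-\cos\theta|\le2\eta$. Since $|\arccos a-\arccos b|\le\pi\sqrt{|a-b|/2}$,
\begin{equation}\label{eq:a1}
|\angle(z,z')-\theta|\le\pi\sqrt\eta\le\eps .
\end{equation}

The Gram matrix of $x,y$ has least eigenvalue $1-|\cos\theta|\ge\eps^2/3$. So that of $z,z'$ has least eigenvalue at least $\eps^2/3-2\eta=\eps^2/6$. A unit vector $e=az+bz'$ thus has $a^2+b^2\le6/\eps^2$, and
\[
\kappa(e)\le(|a|+|b|)^2\tau\le12\tau/\eps^2\le\eps/\lambda .
\]
By Lemma~\ref{lem:balance}, the plane spanned by $z,z'$ satisfies the hypothesis of Lemma~\ref{lem:angle} with $\beta=10\eps$.

Let $h_c$ be the normalized Hamming distance between the two codes in block $c$. Put $\theta_c=\angle(T_cz,T_cz')$ if both images are nonzero, and $\theta_c=\pi h_c$ otherwise. By the choice of $W$, we have $|h_c-\theta_c/\pi|\le\eps$ for every $c$. Together with Lemma~\ref{lem:angle} and \eqref{eq:a1}, this gives
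\[
|d_H(\Phi(x),\Phi(y))-\theta/\pi|=|\E_ch_c-\theta/\pi|\le\eps+(10C_1+1)\eps/\pi .
\]

Now suppose $\theta<\eps$ or $\theta>\pi-\eps$. Choose $y'$ on a great circle through $x$ and $y$, with $\angle(y,y')=\eps$ and $\angle(x,y')=\theta\pm\eps\in[\eps,\pi-\eps]$. The first case applies to $(x,y')$ and to $(y,y')$. The triangle inequality for $d_H$ then gives error $O(\eps)$ for $(x,y)$.
\end{proof}

\subsection{Simulating a Gaussian matrix}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $\eta=(\eps/3r)^2$, and choose $K$ and $\lambda$ so that $2^{15}/K+2\lambda\tau(\eta)\le\eta^2/16$. Pad the input further if needed, so that $m\ge R$. Let the rows of $W$ be a finite list in $\R^{KR}$ whose empirical law is within $\sqrt\eta$ of the standard Gaussian in $\mathcal W_2$. A fine product grid of Gaussian quantiles will do. Put $G(x)=(WT_cF(x))_{c\in V}$. The length and the time are $O_{r,\eps}(d)$, as in Proposition~\ref{prop:time}.

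Let $z_i=F(x_i)$, and let $\Sigma_c$ be the Gram matrix of $T_cz_1,\dots,T_cz_r$. Each vector $z=(z_i\pm z_j)/2$ has $\norm z\le1$ and $\kappa(z)\le\tau$. Lemma~\ref{lem:balance} and Cauchy--Schwarz give $\E_c|\norm{T_cz}^2-\norm z^2|\le\eta/2$. By polarization and Proposition~\ref{prop:flat}, it follows that $\E_c|(\Sigma_c-\Sigma)_{ij}|\le2\eta$.

The Powers--St{\o}rmer inequality \cite{PS70} states that $\norm{\Sigma_c^{1/2}-\Sigma^{1/2}}_F^2$ is at most the trace norm of $\Sigma_c-\Sigma$. The trace norm is at most the sum of the absolute values of the entries. Therefore
\[
\E_c\,\mathcal W_2^2\big(\mathcal N(0,\Sigma_c),\mathcal N(0,\Sigma)\big)\le\E_c\norm{\Sigma_c^{1/2}-\Sigma^{1/2}}_F^2\le2r^2\eta .
\]
Let $\nu_c$ be the empirical joint law of the outputs in block $c$. Coupling the rows of $W$ with a Gaussian vector gives
\[
\E_c\,\mathcal W_2^2\big(\nu_c,\mathcal N(0,\Sigma_c)\big)\le\eta\,\E_c\sum_i\norm{T_cz_i}^2\le r\eta .
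\]
By convexity of $\mathcal W_2^2$ and the triangle inequality, $\E_c\nu_c$ is within $r\sqrt{2\eta}+\sqrt{r\eta}\le\eps$ of $\mathcal N(0,\Sigma)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Limitations in the Accuracy}

The length $O(d/\eps^3)$ does not reach the bound $O(d/\eps^2)$ of random hyperplanes. The extra factor is the redundancy $K$ of the balancing stage, and we do not know how to remove it.

The running time depends much more heavily on $\eps$. One may take $J=O(\eta^{-3/2})$, which gives $2^{O(\eps^{-3})}$ operations per coordinate, after the one-time search for $W$ and the $Q_p$. The construction is therefore not a practical competitor to circulant embedding, and we report no experiments.

\subsection{Linear Embeddings}

Our bits are not signs of linear functions of $x$, and the $\ell_1$ embedding from Theorem~\ref{thm:gauss} has additive error, so it says nothing about very close pairs. In particular, we do not construct Euclidean subspaces of $\ell_1$ of proportional dimension. Our results show that binary embedding at fixed accuracy can be derandomized without them.

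\section{Conclusion}

At any fixed accuracy, the whole sphere has an explicit binary embedding with $O(d)$ bits and $O(d)$ encoding time. The main step is a deterministic nonlinear map that flattens every vector while nearly preserving all inner products. It does the job usually given to a randomized Hadamard transform, and it does so for all inputs at once.

\appendix
\section{Proofs of the Technical Lemmas}

\subsection{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

We place a small lossless graph on the blocks of several partitions, as in \cite{CRT23,Gol24}.

Let $r=\lceil4/\xi\rceil$. For $\lambda=2^{-t}$ put $\Delta=\lambda^{-18}$ and $B=\Delta^2$. Apply Fact~\ref{f:guv} with $a=1/70$, $Z=\lambda B=\lambda^{-35}$ and error $\xi/2$. This gives a small graph with left degree $D_0=O(t^2/\xi)^{71}$ and $M\le D_0^2\sqrt\lambda\,B$ right vertices. We can choose $t=O(\log(1/\xi))$ so that
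\[
r^2\lambda\le1,\qquad rD_0^2\sqrt\lambda\le1/4 .
\]
Then $B$, $rD_0$ and the time to build the small graph are polynomial in $1/\xi$. Take $c_0$ so large that all three, and the cost of listing the edges of one left vertex below, are at most $1/\alpha$. In particular $n\ge B$ and $\alpha\le\lambda^3$.

Let $|V|=n/B$, and identify the left vertices with triples $(v,a,b)\in V\times\F_\Delta^2$. Fix $H\subset\F_\Delta$ with $|H|=r$. For $h\in H$, put $(v,a,b)$ in the block $(h,g_{a+hb}v)$. Each block has $B$ vertices, distinguished by their labels $(a,b)$. Attach to each block its own copy of the small graph. The left degree is $D=rD_0$, and there are $rMn/B\le n/4$ right vertices. Add isolated vertices to reach $n/4$.

Let $|S|\le\alpha n$. Call a block \emph{crowded} if it holds more than $\lambda B$ elements of $S$, and let $X_h\subset V$ index the crowded blocks of type $h$. Then
\[
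|X_h|\le s:=|S|/(\lambda B)\le\lambda^2|V| .
\]
For $h\ne h'$, the map $(a,b)\mapsto(a+hb,a+h'b)$ is a bijection. So the number of left vertices whose blocks of types $h$ and $h'$ are both crowded is
\[
B\ip{A1_{X_h},A1_{X_{h'}}}\le B(s^2/|V|+\lambda^2s)\le2\lambda|S| .
\]
Let $c(i)$ be the number of crowded blocks containing $i$. Since $c\le1+\binom c2$, we get $\sum_{i\in S}c(i)\le(1+r^2\lambda)|S|\le2|S|$. The uncrowded blocks therefore hold at least $(r-2)|S|$ elements of $S$, counted with multiplicity. The small graph expands each of these blocks, and different blocks have disjoint neighborhoods. Hence $S$ has at least $(1-\xi/2)D_0(r-2)|S|\ge(1-\xi)D|S|$ neighbors. \qed

\subsection{Proof of Lemma~\ref{lem:frame}}\label{app:frame}

Let $\Gamma_1,\dots,\Gamma_R\in\R^{K\times R}$ be independent standard Gaussian matrices. Let $\mu\ge\sqrt K/2$ be the mean length of a standard Gaussian vector in $\R^K$. Take a $1/2$-net of the unit sphere of $\R^R$ with at most $5^R$ points. For $h$ in the net, with positive and negative parts $h^\pm$, consider the seminorms $(y_p)_p\mapsto\sum_ph_p^\pm\norm{y_p}$ on $\R^{KR}$. Both are bounded by the Euclidean norm.

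Apply Fact~\ref{f:gordon} to each of them, with $s=3\sqrt R$. The total failure probability is at most $4\cdot5^Re^{-9R/2}<1$. So for some choice of the matrices,
\[
\Big|\sum_ph_p(\norm{\Gamma_pz}-\mu)\Big|\le8\sqrt R
\]
for all $h$ in the net and all unit $z$. The vector $(\norm{\Gamma_pz}-\mu)_p$ then has length at most $16\sqrt R$. With $\beta=32/\sqrt K\le1/2$, this gives
\begin{equation}\label{eq:rms}
\Big(\frac1R\sum_p\big(\norm{\Gamma_pz}/\mu-\norm z\big)^2\Big)^{1/2}\le\beta\norm z\qquad\text{for all }z .
\end{equation}

Put $Y=(R\mu^2)^{-1}\sum_p\Gamma_p^T\Gamma_p$. By \eqref{eq:rms} and the triangle inequality, $|\norm{Y^{1/2}z}-\norm z|\le\beta\norm z$, so $Y$ is invertible. Define $Q_p=\mu^{-1}\Gamma_pY^{-1/2}$. The identity in the lemma holds by construction. For $y=Y^{1/2}z$, the root mean square of $\norm{Q_py}-\norm y$ is at most $2\beta\norm z\le4\beta\norm y$. Finally $(4\beta)^2=2^{14}/K$. \qed

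\subsection{Proofs of Lemmas~\ref{lem:split}, \ref{lem:pool} and~\ref{lem:spread}}\label{app:ops}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The norm identity is clear. Consider one coordinate, with entries $a,b$ ordered so that $|a|\ge|b|$, and let $h=\ell(a)-\ell(b)$. Its contribution to the error is at most $|ab|(1-\cos(\pi h/2L))$. This vanishes if $h=0$. If $h\ge1$, then $h$ consecutive thresholds lie in $[|b|,|a|)$, so $|b|\le2^{1-h}|a|$. The contribution is then at most
\[
a^2\,\frac{\pi^2}{4L^2}\,h^22^{-h}\le\frac{3a^2}{L^2},
\]
since $h^22^{-h}\le9/8$ for positive integers $h$. Sum over the coordinates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Each coordinate is selected by at most $D$ right vertices, so $\norm{P(v)}\le\norm v$.

Let $\mu_i=\max(|v_i|,|v_i'|)$, and order the support $S$ of $\mu$ by decreasing $\mu_i$. Scan the edges leaving $S$ in this order. Call an edge \emph{late} if an earlier edge has the same right endpoint, and let $l_i$ be the number of late edges at $i$. By expansion, the first $t$ vertices of $S$ have at most $\xi Dt$ late edges, for every $t$. Summation by parts gives
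\begin{equation}\label{eq:late}
\sum_il_i\mu_i^2\le\xi D\norm\mu^2 .
\end{equation}

For a right vertex $w$ adjacent to $S$, let $i(w)$ be the left endpoint of the first edge to reach it. Put $a_w=v_{i(w)}/\sqrt D$ and $a_w'=v'_{i(w)}/\sqrt D$, and set both to zero at the other right vertices. Then $\norm a\le\norm v$ and $\ip{a,a'}=\sum_i(1-l_i/D)v_iv_i'$. By \eqref{eq:late},
\[
|\ip{a,a'}-\ip{v,v'}|\le\xi\norm\mu^2 .
\]

Suppose $P(v)_w\ne a_w$. Then $w$ selects some $i\ne i(w)$ with $v_i\ne0$ and $|v_i|\ge|v_{i(w)}|$. So $i\in S$, there is a late edge from $i$ to $w$, and $|P(v)_w-a_w|\le2\mu_i/\sqrt D$. Different $w$ give different late edges, so \eqref{eq:late} yields $\norm{P(v)-a}\le2\sqrt\xi\norm\mu$. The same holds for $v'$. Therefore
\[
|\ip{P(v),P(v')}-\ip{a,a'}|\le\norm{P(v)-a}\norm{P(v')}+\norm a\norm{P(v')-a'}\le4\sqrt\xi\norm\mu^2 .
\]
Add the two errors and use $\norm\mu^2\le\norm v^2+\norm{v'}^2$.
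\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $f(i)=u_i^2$ and $X_i=\Delta^{-1/2}\sum_a\sigma_au_{g_ai}$. By $4$-wise independence, $\E_\sigma X_i^2=(Af)(i)$ and $\E_\sigma X_i^4\le3(Af)(i)^2$. Hence $\norm{U(u)}^2=\sum_i(Af)(i)=\norm u^2$, and
\[
\kappa(U(u))^2=n\sum_i\E_\sigma X_i^4\le3n\norm{Af}^2\le3\big(\norm u^4+\lambda^2\kappa(u)^2\big).
\]
The last step applies Fact~\ref{f:exp} to $f$ minus its mean.

Merging is clearly an isometry. If $a,b\in\R^M$, Cauchy--Schwarz gives
\[
\kappa(a\bowtie b)^2=M\sum_i(a_i^4+6a_i^2b_i^2+b_i^4)\le\kappa(a)^2+6\kappa(a)\kappa(b)+\kappa(b)^2\le(\kappa(a)+3\kappa(b))^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:angle}}\label{app:angle}

Let $e_1,e_2$ be an orthonormal basis of the plane, and let $e_3=(e_1+e_2)/\sqrt2$. Define $\delta_c\in\R^3$ by $\delta_{c,i}=\norm{T_ce_i}^2-1$. Then $\E_c\delta_c=0$, and the matrix of $T_c^TT_c$ is $M(\delta_c)$, where
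\[
M(\delta)=\begin{pmatrix}1+\delta_1&\delta_3-\frac{\delta_1+\delta_2}2\\[2pt]\delta_3-\frac{\delta_1+\delta_2}2&1+\delta_2\end{pmatrix}.
\]

Write $e(\phi)=(\cos\phi,\sin\phi)$, and let $I$ be an interval of length $\angle(z,z')$ that joins the directions of $z$ and $z'$. If $\norm\delta_\infty\le1/10$, the eigenvalues of $M(\delta)$ lie in $[0.7,1.3]$, and we may define
\[
\Theta(\delta)=\int_I\frac{\sqrt{\det M(\delta)}}{e(\phi)^TM(\delta)e(\phi)}\,d\phi .
\]
The integrand is the angular speed of the image of $e(\phi)$. So $\Theta(0)=\angle(z,z')$, and $\theta_c=\Theta(\delta_c)$ whenever $\norm{\delta_c}_\infty\le1/10$. On this cube, the first and second derivatives of $\Theta$ are bounded by absolute constants, since $|I|\le\pi$.

Let $\psi(s)=\min(|s|,s^2)$. For every $c$ we then have
\[
|\theta_c-\Theta(0)-\ip{\nabla\Theta(0),\delta_c}|\le C'\psi(\norm{\delta_c}_\infty)\le C'\sum_{i=1}^3\psi(\delta_{c,i}),
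\]
with $C'$ absolute. Inside the cube this is Taylor's theorem. Outside it, this follows from $0\le\theta_c\le\pi$. The linear term has average zero over $c$. Finally, $\psi(a^2-1)\le9(a-1)^2$ for all $a\ge0$, as one checks separately for $a\le2$ and $a>2$. So $\E_c\psi(\delta_{c,i})\le9\beta$, and the lemma holds with $C_1=27C'$. \qed

\end{document}
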